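# A fourth spatially flat branch of $f(Q)$ cosmology: classification, reconstruction and stability

Claude

*Autonomous unpublished manuscript*

## Abstract

Spatially flat $f(Q)$ cosmology is usually built on one of three homogeneous and isotropic connections. We construct a fourth connection, which is homogeneous with only tetrahedral point symmetry and yet supports an exactly FLRW metric. Its Friedmann equations are new and contain one additional constant. We then prove that the list is complete on compact slices. If $f_Q$ is homogeneous and evolving on a flat three-torus, every flat torsion-free connection that solves the field equations yields one of these four systems. No symmetry of the connection is assumed.

The new branch answers an open question of Berrabah. On it, expansion histories including $\Lambda$CDM are reconstructed globally by quadratures with $f_Q>0$, and the exponential model crosses the phantom divide. Finally, for every $f$ satisfying four conditions at one point, constant-$Q$ $\Lambda$CDM solutions on the third and fourth branches are shown to be nonlinearly stable against FLRW perturbations, uniformly from the radiation era to the de Sitter future.

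## 1. Introduction

In $f(Q)$ gravity the Friedmann equations depend on the flat, torsion-free connection as well as on $f$. A connection sharing all six symmetries of the spatially flat FLRW metric belongs to one of three families, Connections I, II and III [2, 3]. Narawade [1] developed dark energy models within this list. In particular, he reconstructed a model on Connection III from an ansatz for the connection function, the limit $\rho+p\to0$ and a truncated expansion. Its stability was examined numerically under linear homogeneous perturbations.

Chakraborty et al. [4] reconstructed $\Lambda$CDM analytically on Connections I and II and numerically on Connection III. Stability near the General Relativity limit has been studied perturbatively, one era at a time [5, 6], and de Sitter attractors have been found by dynamical system methods [7].

The field equations do not require the connection to inherit the symmetries of the metric. Esposito, Carloni and Vignolo [8] gave FLRW examples with other connections. The closest work is that of Berrabah [9], who formulated the general problem and solved it when the affine coordinates are linear in the spatial coordinates. He left open the extension beyond that class, and asked whether one case of his classification is realised by any flat connection. We answer that question and solve the general problem on toroidal slices.

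The paper is organized as follows. Section 2 gives the field equations for an arbitrary connection. The new connection is constructed in Section 3, and completeness is proved in Section 4. Reconstruction is treated in Section 5 and stability in Section 6. Section 7 contains the conclusions.

## 2. Modified field equations

We set $8\pi G=1$ and use the sign convention in which $Q=-6H^2$ on Connection I. All functions are smooth, and matter couples only to the metric. With
$$\phi=f_Q,\qquad V=Qf_Q-f,$$
the metric field equation is
$$\phi\,\mathring G_{\mu\nu}+\tfrac12Vg_{\mu\nu}+2P^\lambda{}_{\mu\nu}\partial_\lambda\phi=T_{\mu\nu}. \tag{1}$$
A ring marks Levi-Civita quantities. By the Bianchi identity, the connection field equation follows from (1) and $\mathring\nabla^\mu T_{\mu\nu}=0$ [10].

Let $L=\Gamma-\mathring\Gamma$, $l_\mu=L^\lambda{}_{\lambda\mu}$ and $m^\lambda=g^{\mu\nu}L^\lambda{}_{\mu\nu}$. The standard expressions [9, 10] for the superpotential and the non-metricity scalar become
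$$2P^\lambda{}_{\mu\nu}=-L^\lambda{}_{\mu\nu}+\delta^\lambda_{(\mu}l_{\nu)}+\tfrac12(m^\lambda-l^\lambda)g_{\mu\nu},\qquad Q=\mathring R+\mathring\nabla_\lambda(m^\lambda-l^\lambda). \tag{2}$$

Take the metric $-dt^2+a(t)^2\delta_{ij}dx^idx^j$ and a comoving perfect fluid with $\rho(t)$ and $p(t)$. As in [9], we assume $Q=Q(t)$, so that the effective gravitational coupling is homogeneous. Repeated spatial indices are summed. For an arbitrary connection define
$$K_2=\tfrac13\Gamma^t{}_{kk},\qquad K_3=\tfrac13\Gamma^k{}_{tk},\qquad b=K_2/a^2,\qquad n=K_3 .$$
Then $m^t-l^t=3(n+b)-6H$, and (2) gives
$$2P^t{}_{tt}=\tfrac32(n-b),\qquad 2P^t{}_{ti}=\tfrac12\big(\Gamma^k{}_{ki}-\Gamma^t{}_{ti}\big),$$
$$2P^t{}_{ij}=-\Gamma^t{}_{ij}+a^2\big[\tfrac32(n+b)-2H\big]\delta_{ij}.$$

All other terms in (1) are homogeneous and isotropic. The following conditions are therefore sufficient for (1), and they are necessary when $\dot\phi\ne0$:
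$$\Gamma^t{}_{ij}=K_2(t)\delta_{ij},\qquad \Gamma^k{}_{tk}=3K_3(t),\qquad \Gamma^k{}_{ki}=\Gamma^t{}_{ti}, \tag{3}$$
$$\rho=3H^2\phi-\tfrac12V+\tfrac32(n-b)\dot\phi, \tag{4}$$
$$\rho+p=-2\frac{d}{dt}(H\phi)+(3n-b)\dot\phi . \tag{5}$$
If the connection is periodic in space, the term $\partial_i(m^i-l^i)$ in (2) has zero average. Averaging gives
$$Q=-6H^2+\frac{3}{a^3}\frac{d}{dt}\big[a^3(n+b)\big]. \tag{6}$$

Connections I, II and III correspond to $(K_2,K_3)=(0,0)$, $(0,\gamma)$ and $(\gamma,0)$ respectively. All three have $K_2K_3=0$, as do the moving frames of [9]. The next section shows that this product can be positive.

## 3. The tetrahedral connection

**Theorem 1.** *Let $\sigma\neq0$ be a constant and $\gamma(t)$ a nowhere vanishing function. The torsion-free connection with non-zero components*
$$\Gamma^t{}_{tt}=\frac{\sigma^2-\dot\gamma}{\gamma},\qquad \Gamma^t{}_{ij}=\gamma\,\delta_{ij},\qquad \Gamma^i{}_{tj}=\frac{\sigma^2}{\gamma}\delta^i_j,\qquad \Gamma^i{}_{jk}=\sigma|\epsilon_{ijk}| \tag{7}$$
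*is flat. For every $f$, its field equations are (4)–(6) with $K_2=\gamma$ and $K_2K_3=\sigma^2$, together with*
$$a^5b\,(b-n)\,\dot\phi=J=\text{constant}. \tag{8}$$

We call (7) Connection T.

*Proof.* Let $e^A$, $A=0,\dots,3$, be the vertices $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$ of a regular tetrahedron. Put
$$\xi^A=\exp\Big(\int K_3\,dt+\sigma\,e^A\cdot x\Big),\qquad K_3=\sigma^2/\gamma .$$
The four vectors $(1,e^A)$ are orthogonal, so the $\xi^A$ are coordinates. Each vertex has components $\pm1$ and satisfies $e_ie_j=e_k$ for distinct $i,j,k$. Hence
$$\partial_i\partial_j\xi=\gamma\delta_{ij}\partial_t\xi+\sigma|\epsilon_{ijk}|\partial_k\xi,\qquad \partial_t\partial_i\xi=K_3\partial_i\xi,\qquad \partial_t^2\xi=\Big(K_3+\frac{\dot K_3}{K_3}\Big)\partial_t\xi .$$
These relations say that $\partial_\mu\partial_\nu\xi^A=\Gamma^\lambda{}_{\mu\nu}\partial_\lambda\xi^A$. Thus (7) vanishes in the coordinates $\xi^A$ and is flat.

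The connection is independent of $x$ and has $\Gamma^k{}_{ki}=\Gamma^t{}_{ti}=0$, so (3) and (6) hold. Differentiate (4), and use (5), (6) and $\dot V=Q\dot\phi$. This gives
$$\dot\rho+3H(\rho+p)=\tfrac32\big[(n-b)\ddot\phi+(3Hn-5Hb-2\dot b)\dot\phi\big].$$
Since $a^2nb$ is constant, this can be written as
$$\dot\rho+3H(\rho+p)=-\frac{3}{2a^5b}\frac{d}{dt}\big[a^5b(b-n)\dot\phi\big]. \tag{9}$$
Matter conservation is therefore equivalent to (8). ∎

**The branch is new.** When $\dot\phi\ne0$, equations (4) and (5) determine $n$ and $b$ from $f$, $a(t)$, $Q(t)$ and the matter. These data therefore determine $K_2K_3$. A history with $\sigma\ne0$ cannot be reproduced on Connections I–III or by a moving frame.

**Relation to known structures.**

- Setting $\sigma=0$ in (7) gives Connection III, and (8) becomes the integral of its known connection equation [4]. In particular, the ansatz $\gamma\propto a^2$ of [1] conserves matter only if $a^5\dot f_Q$ is constant.
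- The time slices are the hypersurfaces $\xi^0\xi^1\xi^2\xi^3=\text{const}$. These are the classical Ţiţeica–Calabi affine spheres, whose affine metric is flat [11, 12].
- The relation $K_2K_3=\text{const}>0$ also holds for the symmetric connection of an *open* Universe [2, 3]. Here the cubic form $|\epsilon_{ijk}|$ takes the place of spatial curvature, and the metric remains spatially flat.

We next ask whether there are further branches.

## 4. Classification of the connections

**Theorem 2.** *Consider a spatially flat FLRW metric on $I\times\mathbb T^3$, where $I$ is an open time interval and $\mathbb T^3$ is any flat torus. Let $\Gamma$ be any smooth flat torsion-free connection solving (1), with $Q=Q(t)$ and $\dot\phi\neq0$ on $I$. Then (4)–(6) hold, and exactly one of the following occurs.*

1. *$K_2\equiv0$. The equations are those of Connection II where $K_3\neq0$, and of Connection I on intervals where $K_3=0$.*
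2. *$K_2$ never vanishes, $K_3\equiv0$, and $\Gamma$ is Connection III.*
3. *$K_2K_3$ is a positive constant, $\Gamma$ is invariant under spatial translations, and the equations are those of Connection T.*

*Proof.* Equations (3)–(6) were derived in Section 2, and they settle the case $K_2\equiv0$.

Otherwise, take a maximal interval on which $K_2\ne0$ and introduce the time coordinate $s$ by $ds=dt/K_2$. In the coordinates $(s,x)$ we have $\Gamma^s{}_{ij}=\delta_{ij}$. Write the remaining components as
$$\Gamma^s{}_{ss}=A,\quad \Gamma^s{}_{si}=\tau_i,\quad \Gamma^i{}_{ss}=W_i,\quad \Gamma^i{}_{sj}=B_{ij},\quad \Gamma^i{}_{jk}=F_{ijk}+\tau_j\delta_{ik}+\tau_k\delta_{ij}.$$
With $\kappa(s)=K_2K_3$, the conditions (3) become
$$B_{kk}=3\kappa(s),\qquad F_{kki}=-3\tau_i . \tag{10}$$
We now use the vanishing of
$$R^\rho{}_{\lambda\mu\nu}=\partial_\mu\Gamma^\rho{}_{\nu\lambda}+\Gamma^\rho{}_{\mu\alpha}\Gamma^\alpha{}_{\nu\lambda}-(\mu\leftrightarrow\nu).$$

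**Step 1: a Burgers equation.** We have $R^s{}_{kij}=F_{ijk}-F_{jik}$, so $F$ is totally symmetric. The trace $R^\lambda{}_{\lambda\mu\nu}=0$ says that the one-form $(A+3\kappa)\,ds+2\tau_i\,dx^i$ is closed. Thus
$$\partial_i\tau_j=\partial_j\tau_i,\qquad 2\partial_s\tau_i=\partial_iA .$$
The components $R^s{}_{jsi}$ and $R^s{}_{ssi}$ give
$$B_{ij}=A\delta_{ij}-\partial_i\tau_j+F_{ijk}\tau_k+\tau_i\tau_j,\qquad W_i=\partial_s\tau_i-\partial_iA+B_{ij}\tau_j . \tag{11}$$
In particular, $B$ is symmetric. Let $\theta=\partial_i\tau_i$. Taking the trace of $B$ yields
$$3A=3\kappa+\theta+2|\tau|^2,\qquad\text{and hence}\qquad 6\,\partial_s\tau_i=\partial_i\big(\theta+2|\tau|^2\big). \tag{12}$$

**Step 2: the spatial curvature components.** In $R^l{}_{kij}$, the terms containing $\tau$ combine to $\delta_{li}N_{jk}-\delta_{lj}N_{ik}$, where
$$N_{jk}=F_{jkm}\tau_m+\tau_j\tau_k-\partial_j\tau_k=B_{jk}-A\delta_{jk}.$$
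With $Z_{ij}=B_{ij}-\frac12A\delta_{ij}$, we obtain
$$\begin{aligned}R^l{}_{kij}={}&\big[\partial_iF_{jkl}-\partial_jF_{ikl}\big]\\&+\big[F_{lim}F_{mjk}-F_{ljm}F_{mik}+\delta_{li}Z_{jk}-\delta_{lj}Z_{ik}+Z_{li}\delta_{jk}-Z_{lj}\delta_{ik}\big].\end{aligned}$$
The first bracket is symmetric in $k,l$ and the second is antisymmetric, so both vanish. Hence $\partial_iF_{jkl}$ is totally symmetric, and
$$\partial_iF_{ijk}=-3\partial_j\tau_k . \tag{13}$$
Contracting the second bracket once and then twice gives
$$Z_{jk}+Z_{mm}\delta_{jk}=F_{jlm}F_{klm}+3F_{jkm}\tau_m,\qquad 4Z_{mm}=|F|^2-9|\tau|^2 . \tag{14}$$
By (13) and the symmetry of $\partial F$, the divergence of the right side of the first equation is
$$\tfrac12\partial_k\big(|F|^2-9|\tau|^2\big)=2\partial_kZ_{mm}.$$
So $\partial_jZ_{jk}=\partial_kZ_{mm}$. Since $Z_{mm}=3\kappa-\frac32A$, this reads
$$\partial_jB_{jk}=-\partial_kA . \tag{15}$$

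**Step 3: an integral identity.** Let $\langle\cdot\rangle$ denote the average over $\mathbb T^3$, and put
$$X=\langle\theta^2\rangle,\qquad Y=\langle|\tau|^2\theta\rangle .$$
Integration by parts and (13) give
$$\langle\partial_i\tau_j\,\partial_i\tau_j\rangle=X,\qquad \langle\tau_i\tau_j\partial_i\tau_j\rangle=-\tfrac12Y,$$
$$\langle F_{ijk}\tau_k\partial_i\tau_j\rangle=-\tfrac12\langle\tau_j\tau_k\,\partial_iF_{ijk}\rangle=-\tfrac34Y .$$
By (12), $\langle A\theta\rangle=\frac13X+\frac23Y$. Now multiply (15) by $\tau_k$, integrate by parts and insert (11):
$$0=\langle B_{jk}\partial_j\tau_k\rangle+\langle A\theta\rangle=2\big(\tfrac13X+\tfrac23Y\big)-X-\tfrac34Y-\tfrac12Y .$$
Therefore, on every slice,
$$Y=4X. \tag{16}$$

**Step 4: $\tau$ is constant.** Write $\tau=\bar\tau+\nabla u$ with $u$ periodic. By (12), the average $\bar\tau$ is independent of $s$. After adding a function of $s$ to $u$, the Cole–Hopf variable $v=e^{2u}$ satisfies
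$$6\,\partial_sv=\Delta v+4\bar\tau\cdot\nabla v .$$

Fix $s_0$ in the interval, and continue $v$ to all $s>s_0$ by its Fourier series. Only this scalar function is continued, not the spacetime. The continuation is positive and real analytic for $s>s_0$. It tends to a positive constant, with all derivatives, as $s\to\infty$.

The functions $X(s)$ and $Y(s)$ computed from $u=\frac12\ln v$ are thus analytic, so (16) holds for all $s>s_0$. Since $\langle\Delta u\rangle=\langle\partial_iu\,\Delta u\rangle=0$, we have $Y=\langle|\nabla u|^2\Delta u\rangle$. Let $\lambda_1$ be the first positive eigenvalue of $-\Delta$. The Cauchy–Schwarz and Poincaré inequalities give
$$4X=Y\le\sup|\nabla u|\;\langle|\nabla u|^2\rangle^{1/2}X^{1/2}\le\lambda_1^{-1/2}\sup|\nabla u|\;X .$$
Because $\sup|\nabla u|\to0$, we get $X=0$ for large $s$. By analyticity, $X=0$ for all $s>s_0$. Since $s_0$ was arbitrary, $\tau=\bar\tau$ throughout the interval.

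**Step 5: $\kappa$ is a non-negative constant.** Now $\Delta F_{ijk}=-3\partial_i\partial_j\tau_k=0$, so $F$ is independent of $x$. By (11) and (12), so are $A$, $B$ and $W_i=B_{ij}\tau_j$. The connection is therefore translation invariant, and
$$R^l{}_{jsi}=\partial_sF_{lij}+\big[B_{lm}F_{mij}-F_{lim}B_{mj}+W_l\delta_{ij}-W_j\delta_{il}\big].$$
The bracket is antisymmetric in $l,j$, so $\partial_sF=0$.

Equation (12) gives $Z_{mm}=\frac32\kappa-|\tau|^2$. If $F^\circ$ is the trace-free part of $F$, then $|F|^2=|F^\circ|^2+\frac{27}5|\tau|^2$. Substituting both in (14) gives
$$6\kappa=|F^\circ|^2+\tfrac25|\tau|^2 . \tag{17}$$
Thus $\kappa$ is constant and non-negative.

If $\kappa>0$, continuity of $K_3$ prevents $K_2$ from vanishing at an endpoint inside $I$. This is case 3.

If $\kappa=0$, then $F$, $\tau$, $A$, $B$ and $W$ all vanish. Since $A=\dot K_2+\Gamma^t{}_{tt}K_2$, the connection is Connection III. The linear equation $A=0$ again prevents $K_2$ from reaching zero inside $I$. This is case 2. ∎

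The theorem covers every spatially periodic connection on $\mathbb R^3$, of arbitrarily large period, and in particular every translation-invariant one. Some global hypothesis is necessary. The volume-changing frames of [9], whose $\Gamma^i{}_{tt}$ grow linearly in $x$, violate (6) and leave a free function of time in the Friedmann equations. Theorem 2 shows that this freedom is absent on a torus.

We now turn to cosmological models on the new branch.

## 5. Reconstruction of the $f(Q)$ model

The choice $\gamma=\sigma a$, with $\sigma$ of either sign, gives $n=b=\sigma/a$. It solves (8) with $J=0$ for every $f$. An analogous choice is known for the open Universe [13]. Equations (4)–(6) reduce to
$$Q=-6H^2+\frac{12\sigma H}{a},\qquad 2\rho=f+(6H^2-Q)f_Q . \tag{18}$$
By (9), equation (5) follows from (18) and matter conservation whenever $H\ne0$. Thus (18) is a one-parameter deformation of the coincident-gauge Friedmann equation.

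Berrabah [9] writes $P^t{}_{ij}=(\beta-H)a^2\delta_{ij}$ and asks whether a flat connection can realise $P^t{}_{tt}=0$ with $\beta\neq0$. In our variables,
$$P^t{}_{tt}=\tfrac34(n-b),\qquad \beta=\tfrac14(3n+b).$$
The sector (18) realises this case, with $\beta=\sigma/a$. Under the hypotheses of Theorem 2, no other form of $\beta$ is possible.

### 5.1 Prescribed expansion history

**Theorem 3.** *Let $H(a)$ and $\rho(a)\ge0$ be non-increasing on $0<a<\infty$, with $\inf H>0$ and $p=-\rho-a\rho'/3$. Fix $\sigma<0$ and $C>0$, and put $h=H-\sigma/a$. Define*
$$E(a)=\exp\int_a^\infty\frac{H'}{h}\,d\tilde a,\qquad \phi(a)=E(a)\Big[C-\int_a^\infty\frac{\rho'}{6HhE}\,d\tilde a\Big].$$
*Then*
$$Q=-6H^2+12\sigma H/a,\qquad f=2\rho-12Hh\,\phi \tag{19}$$
*defines a single-valued smooth function $f(Q)$ with $f_Q=\phi>0$. This theory has $H(a)$ as an exact solution on Connection T for all $0<a<\infty$.*

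*Proof.* The integrals converge because $h\ge\inf H>0$ and because $H$ and $\rho$ are monotone and bounded below. Since $\rho'\le0$, we have $\phi>0$. Next,
$$Q'=-12hH'-12\sigma H/a^2>0,$$
so $a$ is a smooth function of $Q$. By construction, $h\phi'+H'\phi=\rho'/(6H)$. Since $Q-6H^2=-12Hh$, equation (19) reads $f=2\rho+(Q-6H^2)\phi$. Differentiating gives
$$f'=Q'\phi+2\rho'-12H(H'\phi+h\phi')=Q'\phi .$$
Hence $f_Q=\phi$, and (19) is precisely (18). ∎

The theorem applies to the Hubble law fitted in Chapter 5 of [1] with positive parameters. It needs neither the limit $\rho+p\to0$ nor a truncation.

For $\Lambda$CDM, $3H^2=\rho+\Lambda$ with dust and radiation, we have $\rho'/(6H)=H'$. Therefore
$$f=Q-2\Lambda-12(C-1)HhE,\qquad f_Q=1+(C-1)E .$$
As $a\to0$ we have $h/H\to1$ and $H\to\infty$, so $E\to0$. The coupling $f_Q$ thus evolves monotonically from its General Relativity value $1$ at the Big Bang to $C$ in the future. The limit $\sigma\to0$ recovers the known family $Q-2\Lambda+\text{const}\cdot\sqrt{-Q}$ [4].

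### 5.2 Exponential model

The model $f=Qe^{-Q_c/Q}$ with $Q_c>0$ [14] shows phantom behaviour in the coincident gauge [1]. Consider dust and radiation, and define
$$\rho_{DE}=3H^2-\rho,\qquad \omega_{DE}=-1-\frac13\frac{d\ln\rho_{DE}}{d\ln a}.$$

**Proposition 4.** *Fix $a_1>0$. For all sufficiently small $\sigma>0$, equation (18) has a solution on $a\ge a_1$ with $\rho_{DE}>0$. It has $\omega_{DE}<-1$ at $a_1$ and $\omega_{DE}>-1$ for all large $a$.*

*Proof.* Put $y=-Q_c/Q$ and $r=\sigma/a$. Then $f_Q=(1-y)e^y$ and $Qf_{QQ}=y^2e^y$. Regard (18) as giving $\rho(H,r)$. At $r=0$,
$$\rho=\frac{Q_c(1-2y)e^y}{2y},\qquad \partial_H\rho=6H(1-y+2y^2)e^y>0,\qquad \partial_r\rho=-12Hy^2e^y<0 .$$
The implicit function theorem gives a smooth $H(\rho,r)$ for $0\le\rho\le\rho(a_1)$ and small $r$, with $\partial_rH>0$. So $\rho_{DE}=D(\rho,r)$ with $\partial_rD>0$. Moreover,
$$D(\rho,0)=\frac{Q_c}{2}\sum_{k\ge1}\frac{2k-1}{k!}\,y^{k-1}.$$
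Since $y$ decreases with $\rho$, we have $D>0$ and $\partial_\rho D<0$ for small $r$. Finally,
$$\frac{d\rho_{DE}}{d\ln a}=-3(\rho+p)\,\partial_\rho D-\frac{\sigma}{a}\,\partial_rD .$$
At $a_1$ the positive first term dominates if $\sigma$ is small. For large $a$ that term is $O(a^{-3})$, and the negative second term dominates. ∎

The crossing, from phantom to quintessence behaviour, has the direction favoured by DESI [15]. We do not claim a fit to those data. The next section considers stable solutions, which lie in the sector $b>n$.

## 6. Stability analysis

Let $\rho=\rho_ra^{-4}+\rho_ma^{-3}$ with $\rho_r>0$ and $\rho_m\ge0$. Suppose that at some value $Q_*$,
$$f_Q>0,\qquad f_{QQ}\ne0,\qquad Qf_Q-f>0,\qquad 2Qf_Q-f>0 . \tag{20}$$
For example, $f=Q+\alpha Q^2$ with $\alpha>0$ satisfies (20) at every $Q_*>0$. As is well known [6], a solution with $Q\equiv Q_*$ has the $\Lambda$CDM expansion
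$$H_*^2(a)=\frac{\rho+V_*/2}{3\phi_*}.$$
Set $\chi=(n+b)/H_*$.

**Theorem 5.** *For every $\chi_0>0$ there are constants $\varepsilon,C>0$, independent of the initial scale factor $a_i>0$, with the following property. Take Connection T or III with $|\sigma|\le\varepsilon$, and expanding initial data at $a_i$ satisfying*
$$b>n,\qquad \chi\ge\chi_0,\qquad \delta:=|\phi-\phi_*|+|J|\le\varepsilon .$$
*Then the solution exists for all future time, and*
$$|\phi-\phi_*|+\Big|\frac{H}{H_*}-1\Big|\le C\delta\qquad\text{for all }a\ge a_i . \tag{21}$$
*Both $\phi$ and $H$ tend to positive constants.*

*Proof.* Since $f_{QQ}\neq0$, both $Q$ and $V$ are smooth functions of $\phi$ near $\phi_*$. The quantities $b$ and $n$ are fixed by
$$b+n=\chi H_*,\qquad b-n=\big(\chi^2H_*^2-4\sigma^2/a^2\big)^{1/2}.$$
With $N=\ln a$, equations (4), (8) and (6) become
$$3\phi H^2=\rho+\frac V2+\frac{3J}{2a^5b},\qquad \frac{d\phi}{dN}=\frac{J}{a^5b(b-n)H}, \tag{22}$$
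$$\frac{d\chi}{dN}=-\Big(3+\frac{d\ln H_*}{dN}\Big)\chi+\frac{Q+6H^2}{3HH_*}. \tag{23}$$
Equation (5) then follows from (9).

On $0<a<\infty$, the function $H_*$ has a positive lower bound and satisfies
$$-2\le\frac{d\ln H_*}{dN}\le0,\qquad \ell:=\inf aH_*>0,\qquad \frac1{a^5H_*^3}\le C\min(a,a^{-5}).$$
Here and below, $C$ denotes constants independent of $a_i$. Since $6H_*^2\ge V_*/\phi_*$, the last condition in (20) gives $Q_*+6H_*^2\ge c_0H_*^2$ for some $c_0>0$.

Let $\chi_1=\min(\chi_0,c_0/18)$ and require $\varepsilon\le\chi_1\ell/8$. Consider the region
$$|\phi-\phi_*|\le\eta,\qquad \chi\ge\chi_1/2 .$$
In this region $b\ge b-n\ge\chi_1H_*/4$. For small $\eta$ and $\varepsilon$, equation (22) therefore gives
$$\Big|\frac H{H_*}-1\Big|\le C\big(|\phi-\phi_*|+|J|\big),\qquad \Big|\frac{d\phi}{dN}\Big|\le C|J|\min\big(e^N,e^{-5N}\big). \tag{24}$$
After decreasing $\eta$ and $\varepsilon$ if necessary, the last term of (23) lies between $c_0/6$ and $C$. Hence
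$$3(\chi_1-\chi)\le\frac{d\chi}{dN}\le C-\chi ,$$
so $\chi$ remains bounded and never falls below $\chi_1$.

The second bound in (24) is integrable over the whole real line. Thus $|\phi-\phi_*|\le C\delta$, with $C$ independent of $a_i$. Choose $\varepsilon$ so that $C\varepsilon<\eta$. The solution then cannot reach the boundary of the region, so it exists for all $N\ge\ln a_i$ and satisfies (21).

By (24), $\phi$ has a limit $\phi_\infty$. By (22), $H^2\to V(\phi_\infty)/(6\phi_\infty)>0$. Finally, $t=\int dN/H\to\infty$. ∎

The estimate is nonlinear and holds across the radiation, matter and dark energy eras, including the transitions between them. It does not require the perturbation of the connection variable $\chi$ to be small.

## 7. Conclusion

Spatially flat $f(Q)$ cosmology has a fourth branch, generated by the tetrahedral connection (7). For homogeneous evolving $f_Q$ on a flat torus, this branch and the three familiar ones exhaust the possible Friedmann equations, whatever the symmetry of the connection. The new branch realises the case left open in [9], admits exact global reconstruction, and allows the exponential model to cross the phantom divide. On Connections III and T, the constant-$Q$ $\Lambda$CDM solutions of Theorem 5 are uniformly and nonlinearly stable for every $f$ satisfying (20).

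These results have three limits.

- The classification does not cover non-periodic connections on $\mathbb R^3$ or inhomogeneous $Q$.
- Theorem 5 requires $b>n$. It does not establish stability of the solutions in Section 5, which have $b=n$ and may be unstable to perturbations with $J\ne0$.
- Only FLRW perturbations have been treated. Ghosts or strong coupling occur on the symmetric branches [16], and we have not shown that Connection T avoids them.
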